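\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\Aut}{{\rm Aut}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}

\begin{document}
\title[Profinite rings with few orbits]{Profinite Rings with few automorphism orbits have nilpotent radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the automorphism group of a profinite ring has fewer than $2^{\aleph_0}$ orbits on triples, then the Jacobson radical of the ring is nilpotent. This proves a conjecture of Krupi\'nski and Wagner on small profinite rings, and answers the more general question of Dobrowolski and Krupi\'nski on small compact $G$-rings. As a consequence, every soluble small profinite group has an open nilpotent subgroup.
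\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. 16N40, 16W80, 03C45, 20E18}
\keywords{profinite ring, Jacobson radical, nilpotence, small profinite structure, compact $G$-ring}
\maketitle

\section*{Introduction}

The Jacobson radical $J(R)$ of a profinite ring $R$ becomes nilpotent in every finite continuous quotient, and it is natural to look for finiteness conditions which make $J(R)$ itself nilpotent. One such condition was found by Iovanov \cite{I}, who proved that the radical of a left semiartinian profinite algebra is nilpotent. Conditions on single elements are weaker. A nil profinite ring satisfies an identity $x^n=0$ \cite{DK}, but in positive characteristic it need not be nilpotent, even when it is commutative.

A finiteness condition of a different kind comes from model theory, and asks that the ring have many automorphisms. A \emph{compact $G$-ring} is a compact ring $R$ on which a Polish group $G$ acts continuously by automorphisms. It is \emph{small} if $G$ has only countably many orbits on $n$-tuples, for every $n$; see \cite{K1,DK}. The original and more restrictive notion goes back to Newelski \cite{N}. A \emph{small profinite ring} is the limit of a countable inverse system of finite rings, together with a closed group of automorphisms which respects this system and has countably many orbits on $n$-tuples for every $n$. Small profinite groups are defined in the same way.

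Krupi\'nski and Wagner \cite{KW} proved that the radical of a small profinite ring is open and nil of bounded index, and conjectured that it is nilpotent. They also showed that the commutative case would imply that soluble small profinite groups are virtually nilpotent. The latter is one of the three intermediate conjectures into which Newelski's conjecture on small profinite groups is usually divided \cite[Conjecture 3.9]{K2}. Dobrowolski and Krupi\'nski extended the bound on the nil index to small compact $G$-rings, and asked whether the radical of every such ring is nilpotent. The conjecture and the question appear as Conjecture 0.5 and Question 0.8 in \cite{DK}. Nilpotence was known under the additional hypothesis of $nm$-stability \cite[Theorem 3.2]{K2}. The closest results in first order model theory are Cherlin's theorem that $\aleph_0$-categorical nil rings are nilpotent \cite{C1,C2}, and the recent theorem for NIP nil rings of bounded index \cite{DDT}; their hypotheses are of a different nature.

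We answer the question, and so prove the conjecture, under a much weaker assumption than smallness.

\begin{maintheorem}[Theorem \ref{t.1}]
Let $R$ be a profinite ring. If the group of topological automorphisms of $R$ has fewer than $2^{\aleph_0}$ orbits on $R\times R\times R$, then $J(R)$ is nilpotent.
\end{maintheorem}

The method is taken from \cite{I}. There, a sequence of elements of unbounded Loewy length is thinned out until its terms no longer interfere, and one element of the radical is then made to detect all of them. In Lemma \ref{l.hump} we thin out a sequence in the same way, and then sum over an arbitrary set of its terms. The set can be read off from the orbit of the sum. Thus, when there are few orbits, ascending chains defined from two parameters must stop inside some power of the radical. This replaces Newelski's ascending chain condition for small profinite groups \cite{N}. The rest of the proof builds, in a ring which is not nilpotent, two infinite sums $a,b$ defining a chain which does not stop. It uses a classical computation of Levitzki and a symmetric form of the exchange identity of Razmyslov and Zubrilin \cite{Z}, both of which we prove. The chain is a Wong sequence \cite{W} of the pair $a,b$, and we show that it is strict by the duality between left and right linear systems which is familiar from the model theory of modules \cite{P}.

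The consequences for rings and soluble groups are collected in Corollary \ref{c.groups} and Theorem \ref{t.2}. We do not address the other two intermediate conjectures on groups, or the existence of open null ideals.

\section{Profinite Rings with Few Orbits}

Rings are associative and need not have a unit. We write $R^+$ for $R$ with a unit adjoined, $R^k$ for the additive span of the products of $k$ elements of $R$, and $(x)$ for the ideal generated by $x$. A profinite ring is an inverse limit of finite rings. Its group of topological automorphisms is denoted by $\Aut(R)$, and a subset is \emph{characteristic} if it is invariant under $\Aut(R)$. The radical $J(R)$ is a closed characteristic ideal. The only substantial outside result needed for the main theorem is \cite[Theorem 0.4]{DK}: \emph{every nil profinite ring satisfies an identity $x^n=0$.}

We say that a profinite ring $R$ has \emph{few orbits} if $\Aut(R)$ has fewer than $2^{\aleph_0}$ orbits on $R\times R\times R$. In this case the stabilizer of any two elements has fewer than $2^{\aleph_0}$ orbits on $R$. Also, if $I'\subseteq I$ are closed characteristic ideals, then the ring $I/I'$ has few orbits, since $\Aut(R)$ acts on it and triples can be lifted.

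If $R$ is a nil profinite ring, let $D_k$ be the closure of $R^k$. These are closed characteristic ideals. Finite nil rings are nilpotent, so every open ideal contains some $D_k$. Consequently, a series whose $k$-th term lies in $D_k$ converges, and
\begin{equation}\label{e.closed}
\bigcap_k(A+D_k)=A\qquad\text{for every closed subset }A\subseteq R.
\end{equation}

We call $x\in R$ a \emph{sandwich} if $xR^+x=0$. Then $(x)^2=0$, and $yxz$ is a sandwich for all $y,z\in R^+$. For $x=(x_1,\dots,x_n)$ with entries in $R$ and $y=(y_0,\dots,y_n)$ with entries in $R^+$, put
$$g_n(x;y)=\sum_{\pi\in S_n}y_0\,x_{\pi(1)}\,y_1\,x_{\pi(2)}\cdots y_{n-1}\,x_{\pi(n)}\,y_n .$$
Let $K_n(R)$ be the closed additive subgroup generated by all these elements. It is a characteristic ideal, and $K_1(R)=R$. We begin with the exchange identity, which will serve as a substitute for commutativity.

\begin{proposition}\label{p.exchange}
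Suppose that $K_{n+1}(R)=0$. Then, for all $x,x',y,y'$ as above and all $h\in R^+$,
$$g_n(x;y)\,h\,g_n(x';y')=(-1)^n\,g_n(x';y)\,h\,g_n(x;y').$$
\end{proposition}
\begin{proof}
Consider the product
$$y_0*y_1*\cdots *y_n\,h\,y'_0*y'_1*\cdots *y'_n,$$
in which the stars mark $2n$ empty places. Let $P$ be the set of the first $n$ places and $Q$ the set of the last $n$. For a set $T$ of $n$ places, let $w(T)$ be the sum of the $(n!)^2$ products obtained by distributing the letters $x_i$ over $T$ and the letters $x'_i$ over the other places. We must show that $w(Q)=(-1)^nw(P)$.

For $I\subseteq P$ put $X(I)=\sum_{T\supseteq I}w(T)$. This is the sum over all distributions of the $2n$ letters in which the places of $I$ receive unprimed letters. If $I\neq P$, choose $n+1$ places outside $I$, and group the terms according to the letters in the remaining places. Each group adds up to a value of $g_{n+1}$, so $X(I)=0$. Since $X(P)=w(P)$, we get
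$$(-1)^nw(P)=\sum_{I\subseteq P}(-1)^{|I|}X(I)=\sum_Tw(T)\sum_{I\subseteq T\cap P}(-1)^{|I|}=w(Q).\qedhere$$
\end{proof}

\begin{remark}\label{r.levitzki}
If $R$ satisfies the identity $x^n=0$, where $n\geq2$, then every $x^{n-1}$ is a sandwich. This is Levitzki's computation. Let $y\in R$, $w=yx^{n-1}$ and $q=x^{n-1}yx^{n-1}$. As $wx=0$, we have
$$0=(x+w)^n=\sum_{i=1}^nx^{n-i}w^i=q+zq,\qquad\text{where } z=\sum_{i=2}^nx^{n-i}w^{i-2}y.$$
Since $z$ is nilpotent, $q=0$. Also $x^{2n-2}=0$.
\end{remark}

The next lemma is the main way in which the hypothesis on orbits is used. Its proof is modelled on the treatment of unbounded Loewy lengths in \cite{I}.

\begin{lemma}\label{l.hump}
Let $R$ be a nil profinite ring with few orbits, and let $\Gamma\leq\Aut(R)$ be the pointwise stabilizer of at most two elements. Let $A_1\subseteq A_2\subseteq\cdots$ be closed $\Gamma$-invariant subsets containing $0$, such that $A_m\pm A_m\subseteq A_{2m}$ for all $m$. Then there is $k\geq1$ such that
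$$A_m\cap D_k\subseteq A_k\qquad\text{for all }m.$$
\end{lemma}
\begin{proof}
Put $A=\bigcup_mA_m$; this is an additive subgroup. Suppose that $A\cap D_k\not\subseteq A_k$ for every $k$. We choose integers $1=k_1<k_2<\cdots$ and elements $d_1,d_2,\dots$ as follows. Given $k_i$, pick $d_i\in A\cap D_{2k_i}$ with $d_i\notin A_{2k_i}$. Using \eqref{e.closed}, take $k_{i+1}>k_i$ so large that
\begin{equation}\label{e.gap}
d_i\notin A_{2k_i}+D_{k_{i+1}},
\end{equation}
and that all sums of subsets of $\{d_1,\dots,d_i\}$ lie in $A_{k_{i+1}}$.

For a set $S$ of positive integers let $d_S=\sum_{i\in S}d_i$. Fix $i$, and let $B_i=A_{k_i}+D_{k_{i+1}}$. The terms of $d_S$ with index less than $i$ add up to an element of $A_{k_i}$, and those with index greater than $i$ add up to an element of $D_{k_{i+1}}$. Hence $d_S\in B_i$ if $i\notin S$. If $i\in S$, then $d_S\in B_i$ would give $d_i\in A_{k_i}-A_{k_i}+D_{k_{i+1}}$, contrary to \eqref{e.gap}. Therefore
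$$S=\{i\mid d_S\notin B_i\}.$$
The sets $B_i$ are $\Gamma$-invariant, so the $2^{\aleph_0}$ elements $d_S$ lie in distinct $\Gamma$-orbits. This is a contradiction.
\end{proof}

The lemma applies in particular to chains of closed invariant subgroups. We first use it for a chain of subsets, in order to obtain the identity required in Proposition \ref{p.exchange}.

\begin{lemma}\label{l.identity}
Suppose that there is a nil profinite ring with few orbits which is not nilpotent, and in which the sandwiches span a dense subgroup. Then there is such a ring $R$ for which, for some $n\geq1$, the ideal $K_{n+1}(R)$ is zero and $K_n(R)$ is not nilpotent.
\end{lemma}
\begin{proof}
Let $R_0$ be the given ring, and let $A_m=\{x\in R_0\mid (x)^m=0\}$. This set is characteristic. It is closed, because it is defined by the equations $xy_1x\cdots y_{m-1}x=0$ with $y_i\in R_0^+$. If two ideals have zero $m$-th power, then their sum has zero $2m$-th power, so $A_m\pm A_m\subseteq A_{2m}$. Let $k$ be given by Lemma \ref{l.hump}, and let $R_1$ be the closure of $R_0^k$.

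The ring $R_1$ has few orbits and is not nilpotent. The products of $k$ sandwiches of $R_0$ are sandwiches, and they span a dense subgroup of $R_1$. Let $x_1,\dots,x_k$ be such products, and put $z=x_1+\dots+x_k$. The ideal $(z)$ of $R_0$ is nilpotent and $z\in R_1$, so $z\in A_k$. A product in which some $x_i$ occurs twice is zero. Therefore
$$g_k(x;y)=y_0zy_1z\cdots y_{k-1}zy_k=0$$
for all $y$. By additivity and continuity in each $x_i$, we get $K_k(R_1)=0$.

Since $K_1(R_1)=R_1$ is not nilpotent, there is $n$ such that $K_n(R_1)$ is not nilpotent and $K_{n+1}(R_1)$ is nilpotent. Put $R=R_1/K_{n+1}(R_1)$. This ring has few orbits, its sandwiches span a dense subgroup, and $K_{n+1}(R)=0$. The ideal $K_n(R)$ is the image of $K_n(R_1)$, and it is not nilpotent because we have factored out a nilpotent ideal.
\end{proof}

In such a ring we now construct two infinite biorthogonal systems.

\begin{lemma}\label{l.systems}
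Let $R$ and $n$ be as in the conclusion of Lemma \ref{l.identity}. There are elements $s_{ki},u_{ki},v_{ki},r_{ki}\in R^k$ $(1\leq i\leq k<\infty)$ and $\sigma_k,\rho_k\in R$ such that
$$s_{ki}u_{lj}=\delta_{kl}\delta_{ij}\,\sigma_k,\qquad v_{ki}r_{lj}=\delta_{kl}\delta_{ij}\,\rho_k,\qquad \sigma_k\rho_k\neq0.$$
\end{lemma}
\begin{proof}
Write $K=K_n(R)$. By a \emph{form} we mean an element $g_n(x;y)$ in which all the $x_i$ are sandwiches. The forms span a dense subgroup of $K$. Call a pair $(\tau,t)$ of elements of $R\cup\{1\}$ \emph{large} if
$$K^m\,\tau\,K^m\,t\,K^m\neq0\qquad\text{for all }m\geq1.$$
Since $K$ is not nilpotent, the pair $(1,1)$ is large.

\smallskip
\emph{Step 1. If $(\tau,t)$ is large, then each of the pairs $(g\tau,t)$, $(\tau g,t)$, $(\tau,gt)$, $(\tau,tg)$ is large for a suitable form $g$.}

For the first pair, put
$$A_m=\{z\in R\mid K^m\,z\tau\,K^m\,t\,K^m=0\}.$$
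This is an ascending chain of closed subgroups, invariant under the automorphisms which fix $\tau$ and $t$. Let $k$ be given by Lemma \ref{l.hump}. Largeness, applied with $m=2k$, shows that $K^k\not\subseteq A_k$. As $A_k$ is a closed subgroup, some product $z=g_1\cdots g_k$ of forms lies outside $A_k$. But $z\in D_k$, so $z$ lies in no $A_m$. Since $K^mg_1\cdots g_{k-1}\subseteq K^m$, the pair $(g_k\tau,t)$ is large.

The other three cases are proved by the same argument, with $z$ placed to the right of $\tau$, to the left of $t$, or to the right of $t$ in the definition of $A_m$. In each case one keeps the factor of $z$ which is adjacent to $\tau$ or $t$, and absorbs the others in the neighbouring $K^m$.

\smallskip
\emph{Step 2. If $h\in R^+$ and $g,g'$ are forms, then there are $s_0,s_1,u_0,u_1\in R$ with $s_\varepsilon hu_\eta=\delta_{\varepsilon\eta}\,ghg'$ for $\varepsilon,\eta\in\{0,1\}$.}

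Write $g=g_n(x;y)$ and $g'=g_n(x';y')$, and put
$$s_0=g_n(x;y),\quad u_0=g_n(x';y'),\quad s_1=(-1)^ng_n(x';y),\quad u_1=g_n(x;y').$$
Then $s_0hu_0=ghg'$, and $s_1hu_1=ghg'$ by Proposition \ref{p.exchange}. Every term of $s_0hu_1$ contains the sandwich $x_1$ twice, and every term of $s_1hu_0$ contains $x'_1$ twice. So these two products vanish.

\smallskip
\emph{Step 3. The construction.}

Start with $\tau_0=t_0=1$. Applying Step 1 four times at each stage, we obtain large pairs $(\tau_p,t_p)$, $p\geq1$, in which $\tau_p$ and $t_p$ arise from $\tau_{p-1}$ and $t_{p-1}$ by multiplying by a form on each side. By Step 2 there are $s^{(p)}_\varepsilon,u^{(p)}_\varepsilon,v^{(p)}_\varepsilon,r^{(p)}_\varepsilon\in R$ such that
$$s^{(p)}_\varepsilon\,\tau_{p-1}\,u^{(p)}_\eta=\delta_{\varepsilon\eta}\,\tau_p,\qquad v^{(p)}_\varepsilon\,t_{p-1}\,r^{(p)}_\eta=\delta_{\varepsilon\eta}\,t_p.$$
For a binary word $\omega=\varepsilon_1\dots\varepsilon_p$ define
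\begin{align*}
s_\omega&=s^{(p)}_{\varepsilon_p}\cdots s^{(1)}_{\varepsilon_1}, & u_\omega&=u^{(1)}_{\varepsilon_1}\cdots u^{(p)}_{\varepsilon_p},\\
v_\omega&=v^{(p)}_{\varepsilon_p}\cdots v^{(1)}_{\varepsilon_1}, & r_\omega&=r^{(1)}_{\varepsilon_1}\cdots r^{(p)}_{\varepsilon_p}.
\end{align*}
These elements lie in $R^p$. Multiplying from the middle outwards, we find that $s_\omega u_\omega=\tau_p$ and $v_\omega r_\omega=t_p$. In the same way, $s_\omega u_{\omega'}=v_\omega r_{\omega'}=0$ whenever neither of $\omega,\omega'$ is a prefix of the other.

For each $k\geq1$ choose $k$ distinct words $\omega(k,1),\dots,\omega(k,k)$ of length $2k+1$ which begin with $0^k1$. None of the words so chosen is a prefix of another. By largeness there is $w_k\in K$ with $\tau_{2k+1}w_kt_{2k+1}\neq0$. For $\omega=\omega(k,i)$ put
$$s_{ki}=s_\omega,\qquad u_{ki}=u_\omega w_k,\qquad v_{ki}=v_\omega,\qquad r_{ki}=r_\omega.$$
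The required relations hold with $\sigma_k=\tau_{2k+1}w_k$ and $\rho_k=t_{2k+1}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t.1}
Let $R$ be a profinite ring with few orbits. Then $J(R)$ is nilpotent.
\end{theorem}
\begin{proof}
We first show that a nil profinite ring with few orbits, in which the sandwiches span a dense subgroup, is nilpotent. If this fails, then Lemmas \ref{l.identity} and \ref{l.systems} give a nil profinite ring $R$ with few orbits which contains the systems described in Lemma \ref{l.systems}. The series
$$a=\sum_{k\geq1}\sum_{i=1}^ku_{ki}v_{ki},\qquad b=\sum_{k\geq2}\sum_{i=2}^ku_{k,i-1}v_{ki}$$
converge, because their $k$-th inner sums lie in $R^k$. Put $d_{ki}=u_{ki}\rho_k$ and $d_{k0}=0$. The relations of Lemma \ref{l.systems} give
\begin{align}
ar_{ki}&=d_{ki},\qquad br_{ki}=d_{k,i-1} &&(1\leq i\leq k),\label{e.right}\\
s_{ki}a&=\sigma_kv_{ki}=s_{k,i-1}b &&(2\leq i\leq k).\label{e.left}
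\end{align}
Define
$$A_0=0,\qquad A_{m+1}=\{ar\mid r\in R,\ br\in A_m\}.$$
By induction, these are additive subgroups and form an ascending chain. They are closed by compactness, and they are invariant under the automorphisms which fix $a$ and $b$.

By \eqref{e.right} and induction on $i$, we have $d_{ki}\in A_i$. We claim that $s_{ki}A_m=0$ whenever $m<i\leq k$. This is clear for $m=0$. If it holds for $m$, and if $m+1<i\leq k$ and $br\in A_m$, then \eqref{e.left} gives $s_{ki}ar=s_{k,i-1}br=0$. This proves the claim. On the other hand, $s_{kk}d_{kk}=\sigma_k\rho_k\neq0$. Hence
$$d_{kk}\in A_k\cap D_k,\qquad d_{kk}\notin A_{k-1}\qquad\text{for every }k\geq1.$$
So $A_{k+1}\cap D_k\not\subseteq A_k$ for every $k$, which contradicts Lemma \ref{l.hump}.

Next, let $R$ be any nil profinite ring with few orbits. By \cite[Theorem 0.4]{DK} it satisfies an identity $x^n=0$, and we prove that it is nilpotent by induction on $n$. The case $n=1$ is trivial. For $n\geq2$, let $I$ be the closed subgroup generated by the sandwiches of $R$. This is a characteristic ideal, and it is nilpotent by the first part of the proof. The ring $R/I$ has few orbits, and it satisfies $x^{n-1}=0$ by Remark \ref{r.levitzki}. So $R/I$ is nilpotent, and therefore so is $R$.

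Finally, let $R$ be arbitrary with few orbits, and let $x\in R$. The closed subring generated by $x$ is fixed pointwise by the stabilizer of $x$, so it has fewer than $2^{\aleph_0}$ elements. Being a profinite group, it is finite. Thus $x^m=x^mx^j$ for some $m,j\geq1$. If $x\in J(R)$, then $x^j$ is quasi-regular, and so $x^m=0$. Hence $J(R)$ is a nil profinite ring with few orbits, and it is nilpotent.
\end{proof}

The passage from commutative rings to soluble groups is due to Krupi\'nski and Wagner \cite{KW} in the setting of small profinite groups. The following version needs no assumption on the topology of the automorphism group.

\begin{corollary}\label{c.groups}
Let $H$ be a soluble pronilpotent group whose group of topological automorphisms has fewer than $2^{\aleph_0}$ orbits on quadruples. Then $H$ is nilpotent.
\end{corollary}
\begin{proof}
The hypothesis passes to closed characteristic subgroups and to the corresponding quotients. By induction on the derived length, $N=\overline{[H,H]}$ is nilpotent. By P.~Hall's criterion \cite{H}, a group with a nilpotent normal subgroup of class $c$, whose quotient by the derived group of that subgroup is nilpotent of class $d$, is nilpotent of class bounded in terms of $c$ and $d$. Applying this to the finite continuous quotients of $H$, we see that it suffices to treat $H/\overline{[N,N]}$. So we may assume that $N$ is abelian.

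Then $N$ is a module over the commutative completed group ring $\widehat{\ZZ}[[H/N]]$. Fix $v\in N$, and let $\Lambda$ be the quotient of this ring by the annihilator of $v$. The map $\lambda\mapsto v\lambda$ identifies $\Lambda$ with the closed submodule generated by $v$. The automorphisms of $H$ which fix $v$ act on $\Lambda$ as topological ring automorphisms, compatibly with this identification. Hence $\Lambda$ has few orbits. Since $H$ is pronilpotent, the powers of the image of the augmentation ideal in $\Lambda$ tend to zero. This image is therefore contained in $J(\Lambda)$, and it is nilpotent by Theorem \ref{t.1}.

It follows that $N$ is the union of the ascending chain of closed subgroups
$$N_m=\{v\in N\mid [v,h_1,\dots,h_m]=1\text{ for all }h_1,\dots,h_m\in H\}.$$
By the Baire category theorem some $N_m$ has finite index in $N$. Then $N=N_{m'}$ for some $m'$, and $H$ is nilpotent.
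\end{proof}

To state the consequences for small structures, we recall four known results.
\begin{itemize}
\item[(a)] Every small compact $G$-ring is profinite \cite{DK}.
\item[(b)] A semisimple profinite ring whose one-generated subrings are finite is a direct product of full matrix rings over finite fields, with only finitely many isomorphism types of factors \cite[Theorem 0.3]{DK}.
\item[(c)] The radical of a small profinite ring is open \cite{KW}.
\item[(d)] If every commutative small profinite ring has nilpotent radical, then every soluble small profinite group has an open nilpotent subgroup \cite[Theorem 3.5]{KW}.
\end{itemize}

\begin{theorem}\label{t.2}
(I) Let $R$ be a small compact $G$-ring. Then $J(R)$ is nilpotent, and $R/J(R)$ is a finite product of Cartesian powers of full matrix rings over finite fields.\\
(II) Every small profinite ring has an open nilpotent ideal, namely its radical. If the ring has a unit, it is semiprimary, and hence perfect and semiartinian on both sides.\\
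(III) Every soluble small profinite group has an open nilpotent subgroup.
\end{theorem}
\begin{proof}
By (a), the ring in (I) is profinite, and smallness implies that it has few orbits. So $J(R)$ is nilpotent by Theorem \ref{t.1}. The last paragraph of the proof of that theorem shows that one-generated subrings of $R$ are finite, and (b) then describes $R/J(R)$. A small profinite ring has few orbits, so (II) follows from Theorem \ref{t.1} and (c). Part (III) follows from (II) and (d).
\end{proof}

Three examples indicate the limits of these statements.

\begin{example}
Let $R$ be the inverse limit of the augmentation ideals of the algebras
$$\FF_2[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),$$
where the connecting maps send the last variable to $0$. This ring is commutative and satisfies $x^2=0$, so it is locally finite. It is not nilpotent, since $x_1x_2\cdots x_n\neq0$ for all $n$. Thus local finiteness, which suffices for the bound on the nil index in \cite{DK}, does not suffice for Theorem \ref{t.1}. By that theorem, no group action makes $R$ a small compact $G$-ring.
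\end{example}

\begin{example}
It is not enough to count orbits on $R$ itself. The ring $R=t\,\FF_p[[t]]$ equals its radical and is not nilpotent, yet it has only countably many orbits of elements. Indeed, every nonzero element has the form $h^{p^e}$ with $h'\neq0$. Let $\mu$ be the order of $h'$, and let $\tilde h$ be the truncation of $h$ modulo $t^{2\mu+2}$. By Hensel's lemma there is $\varphi\equiv t\pmod{t^2}$ with $h(\varphi)=\tilde h$. So every orbit contains a polynomial. We do not know whether triples can be replaced by pairs in Theorem \ref{t.1}.
\end{example}

\begin{example}
If $F$ is a finite ring, then the Cartesian power $F^{\NN}$, with the group of all permutations of the coordinates, is a small compact $G$-ring \cite{DK}. Its radical is $J(F)^{\NN}$. Hence every index of nilpotence occurs in Theorem \ref{t.2}(I). Taking $F$ to be a field shows that the radical need not be open there.
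\end{example}

\end{document}
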